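\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\F}{{\rm F}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Large Dimensional Independent Component Analysis:\\
A Short Proof of the Optimal Rate in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

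\begin{abstract}
The main theorem of Auddy and Yuan on independent component analysis (ICA)
says that a $d\times d$ mixing matrix can be estimated in polynomial time at
the minimax rate $\sqrt{d/n}$ as soon as the sample size $n$ exceeds a constant
multiple of $d^2$. We give a short, self-contained proof, using a different
estimator. The fourth cumulant is located by repeatedly shrinking a subspace,
random slices of it give rough estimates of all directions at once, and one
eigenvector computation per direction gives the optimal rate. The argument needs
no tensor norm bounds, fixed-point iteration or deflation, and it loses no
logarithmic factor. It also weakens the moment assumption and improves the
dependence on the confidence level.
\end{abstract}

\section{Introduction}

In independent component analysis one observes $n$ copies of $X=AS\in\RR^d$,
where $S$ has independent non-Gaussian coordinates, and wishes to recover the
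columns of $A$. For fixed $d$ this is a classical subject; see, e.g.,
\citet{cardoso}, \citet{comon} and \citet{hyvarinen}. The role of a growing
dimension has been studied by \citet{anandkumar}, \citet{goyal},
\citet{kothari} and \citet{ricci}, among others, and by \citet{tang} for
cumulant tensors without ICA structure.

Our starting point is the work of \citet{AY}. They identify $\sqrt{d/n}$ as the
minimax rate, and $d^2$ as the sample size that low-degree polynomial algorithms
require up to logarithmic factors. Their main result, Theorem~3.3, meets both
limits. For sources with bounded $(8+\epsilon)$th moments and
$n\ge Cd^2\log^2(1/\delta)$, it provides a polynomial-time estimator whose
error in every column is at most $C\sqrt{d\log(1/\delta)/n}$ with probability
at least $1-\delta-d^{-3}-n^{-\epsilon/8}$. Their Theorem~3.4 extends this to
an unknown covariance matrix. The estimator is FastICA with a spectral
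initialization. Its analysis bounds the sample fourth moment tensor in several
norms, follows the fixed-point iteration, and controls the accumulation of
errors over $d$ deflation steps through higher-order expansions.

We prove the same guarantee by a much shorter argument. In fact, eighth moments
and $n\ge Cd^2\log(1/\delta)$ suffice, and the failure probability is just
$\delta$. There are three steps. First, we estimate the fourth cumulant, a rank
$d$ operator on a space of dimension about $d^2$. A sharp bound on the operator
norm of the sampling error would be hard to prove, but a variance calculation
shows that \emph{most} of its singular values are small. This lets us discard a
fixed fraction of the dimensions and repeat on a smaller batch of data. Second,
random slices of the cumulant give a rough estimate of every column. Third, the
cumulant maps \emph{any} matrix to one whose eigenvectors are exactly the columns
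of $A$, so a rough estimate becomes optimal in a single step. Apart from textbook
facts, the main proof uses only Burkholder's inequality and the matrix Bernstein
inequality.

The theorem we prove is thus that of \citet{AY} read as a statement about what
polynomial-time estimation can achieve. We make no claim about the FastICA
iterates themselves. One reason for changing the estimator is that a bound on
which their analysis rests fails when $\epsilon<1$; see
Section~\ref{sec:pitfall}. We do not revisit their lower bounds or their central
limit theorems. All numbering and comments refer to their 2023 preprint.

Several ingredients come from earlier work. The cumulant is treated as an
operator on matrices as in \citet{cardoso}. Random slicing is used by
\citet{anandkumar} and \citet{AY}, and the latter also project onto an estimated
rank $d$ subspace using split samples. The closest algorithm to our second and
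third steps is that of \citet{schramm}, who wait for a Gaussian slice with one
unusually large coefficient and then improve the resulting vector by an
eigenvector computation. Like \citet{ma}, they start from a tensor that is
already accurate in operator norm. Such an input can be obtained from the deep
covariance bounds of \citet{tikhomirov} or \citet{abdalla}, which our first step
makes unnecessary. Recursive projection onto leading principal components was
used by \citet{lai} for robust mean estimation. We have not seen it combined
with shrinking batches to remove a logarithm from the sample size. Truncation of
heavy-tailed averages follows \citet{catoni} and \citet{minsker}, and the final
majority vote is due to \citet{nemirovsky}; see also \citet{hsu}.

Section~\ref{sec:moments} sets up the problem and the moment estimates.
Section~\ref{sec:ica} describes the estimator and states the results, the main
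one being Theorem~\ref{th:main}. Section~\ref{sec:end} concludes, and the
Appendix contains the proofs.

\section{Cumulants and Truncated Moments}\label{sec:moments}

\subsection{Setup}

Let $d\ge2$ and $X=AS$, where $S_1,\dots,S_d$ are independent and
\begin{equation}\label{eq:model}
\EE S_j=0,\qquad \EE S_j^2=1,\qquad \EE S_j^8\le M_2,\qquad
M_1^{-1}\le|\kappa_j|\le M_1,\quad\text{with }\kappa_j=\EE S_j^4-3 .
\end{equation}
This includes the class $\mathcal P_{\rm ICA}(A;\epsilon,M_1,M_2)$ of \citet{AY}
for every $\epsilon>0$. Until Section~\ref{sec:whiten}, the matrix
$A=[a_1,\dots,a_d]$ is orthogonal. The losses are
\[
\ell_M(\widehat A,A)=\min_\pi\max_j\sin\angle(\widehat a_{\pi(j)},a_j),\qquad
\ell_A(\widehat A,A)=\min_\pi\Big(\frac1d\sum_j
\sin^2\angle(\widehat a_{\pi(j)},a_j)\Big)^{1/2},
\]
where $\pi$ ranges over permutations. Clearly $\ell_A\le\ell_M$. The loss
$\ell_M$ can be computed by bipartite matching, and it obeys the triangle
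inequality because $\sin\angle(u,v)=\|uu^\top-vv^\top\|$ for unit vectors.

We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_\F$ for the
Frobenius norm, and $\lambda=\sqrt{\log(2d)}$. Unless stated otherwise, $C$ and
$c$ are positive constants that depend only on $M_1,M_2$ and may change from
line to line.

\subsection{The Cumulant Operator}

Let $\HH$ be the Euclidean space of symmetric $d\times d$ matrices with
$\ip{B}{B'}={\rm tr}(BB')$. Operators on $\HH$ are denoted by calligraphic
letters, $\cI$ is the identity, and $B\otimes B'$ is the operator
$G\mapsto\ip{B'}{G}B$. The matrices $V_j=a_ja_j^\top$ are orthonormal in $\HH$.
Put
\[
Y=XX^\top-I,\qquad \cK=\sum_j\kappa_j\,V_j\otimes V_j,\qquad
\cV=\sum_jV_j\otimes V_j .
\]
Then $\cK$ has rank $d$ and $\cV$ is the projection onto its range. For every
$B\in\HH$,
\begin{equation}\label{eq:diag}
\cK(B)=\sum_j\kappa_j\,(a_j^\top Ba_j)\,a_ja_j^\top
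\end{equation}
is diagonal in the basis $a_1,\dots,a_d$. We need only three facts about $Y$.

\begin{lemma}\label{lem:Y}
For all $B\in\HH$ and $\tau>0$,
\[
{\rm(a)}\ \ \EE\,Y\otimes Y=2\cI+\cK;\qquad
{\rm(b)}\ \ \EE\ip YB^4\le C\|B\|_\F^4;\qquad
{\rm(c)}\ \ \PP\{\|Y\|>d+\tau\sqrt d\}\le C\tau^{-4}.
\]
\end{lemma}

\subsection{Moment Estimation}

Our estimates are averages from which a few large terms have been deleted. The
following lemma is proved by computing two variances.

\begin{lemma}\label{lem:avg}
Let $(\xi_i,\zeta_i,w_i)$, $i\le b$, be independent copies of
$(\xi,\zeta,w)\in\RR^p\times\RR^q\times\{0,1\}$. Suppose that
$\EE\ip\xi x^4\le\Lambda$ and $\EE\ip\zeta y^4\le\Lambda$ for all unit vectors
$x,y$, and that
\begin{equation}\label{eq:cond}
\PP\{w=0\}\le\Lambda p/b,\qquad
\EE\,w\|\xi\|^4\|\zeta\|^4\le\Lambda\,bpq^2 .
\end{equation}
Then $N=b^{-1}\sum_iw_i\xi_i\zeta_i^\top-\EE\,\xi\zeta^\top$ satisfies, with $C$
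depending only on $\Lambda$,
\[
\EE\|N\|_\F^2\le Cpq/b,\qquad
\EE\big(\|N\|^2-Cp/b\big)_+^2\le Cpq^2/b^2 .
\]
\end{lemma}

We use two such averages of independent copies $Y_i$ of $Y$. Given an orthogonal
projection $\cQ$ on $\HH$ of rank $p$ and a batch of size $b$, we estimate
$\cQ\cK\cQ$ by
\[
\hK_{\cQ}=\frac1b\sum_{i=1}^b
\one\{\|\cQ Y_i\|_\F^4\le bp\}\,(\cQ Y_i)\otimes(\cQ Y_i)-2\cQ .
\]
Given $B\in\HH$ and a batch of size $m$, we put $\tau=(m/d)^{1/4}$ and estimate
the matrix $\cK(B)$ by
\[
\hK[B]=\frac1m\sum_{i=1}^m
\one\big\{|\ip{Y_i}B|\le\tau\|B\|_\F,\ \|Y_i\|\le d+\tau\sqrt d\big\}\,
\ip{Y_i}B\,Y_i-2B .
\]

\begin{lemma}\label{lem:est}
{\rm(i)} For fixed $\cQ$ of rank $p\ge d$, the error
$\cE=\hK_\cQ-\cQ\cK\cQ$ satisfies
\[
\EE\|\cE\|_\F^2\le Cp^2/b,\qquad \EE\|\cE\cV\|^2\le Cd\sqrt p/b .
\]
{\rm(ii)} Let $m\ge d^2$. Fix $B\in\HH$, a unit vector $a$ and
$\gamma\in(0,1)$. With $C$ depending also on $\gamma$, the error
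$N=\hK[B]-\cK(B)$ satisfies
\[
\PP\big\{\|N\|>C\lambda\|B\|_\F\sqrt{d/m}\big\}\le\gamma/d^2,\qquad
\PP\big\{\|Na\|>C\|B\|_\F\sqrt{d/m}\big\}\le\gamma/d .
\]
\end{lemma}

\section{Computationally Tractable ICA}\label{sec:ica}

\subsection{Why the Moments Are Truncated}\label{sec:pitfall}

This subsection is not used later. The rate in \citet{AY} is derived from the
bound $\Delta_3=O_p(\sqrt{d/n})$ in their Lemma~5, where
\[
\Delta_3=\max_j\Big\|\frac1n\sum_{i=1}^nS_{ij}^3X_i-\EE S_j^3X\Big\|
\]
and $S_{ij}$ is the $j$th source in the $i$th observation. This bound can fail
when $\epsilon<1$ and $n\asymp d^2$.

To see this, take $A=I$ and $8+\epsilon<\alpha<9$. Let the sources be symmetric
with unit variance and with $|S_j|$ Pareto of index $\alpha$, so that
$|S_j|\ge c$ and $\kappa_j\ne0$. The largest of the $nd$ moduli, say $|S_{ij}|$,
is of order $(nd)^{1/\alpha}$. Condition on all moduli and on the signs of source
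$j$. The sums $\sum_{i'}S_{i'j}^3S_{i'k}$, $k\ne j$, are then independent.
Reversing the sign of $S_{ik}$ shows that each has modulus at least
$c|S_{ij}|^3$ with probability at least $1/2$. Hence $\Delta_3$ is, in
probability, at least of order
\[
\sqrt d\,(nd)^{3/\alpha}/n\asymp d^{9/\alpha-1}\sqrt{d/n}\gg\sqrt{d/n}.
\]

\subsection{Initialization}

\subsubsection{Dimension Reduction}

On a subspace of dimension $p$, the error in Lemma~\ref{lem:est}(i) has
Frobenius norm $O_p(p/\sqrt b)$. Thus all but a small fraction of its singular
values are $O_p(\sqrt{p/b})$. We do not bound the others. We simply keep their
directions along with the signal and discard the rest. In each round the
dimension drops by a factor of about eight and the batch size by a factor of
two, so both the sample sizes and the errors form geometric series.

\begin{algorithm}[ht]
\caption{Dimension reduction, using $2m$ observations}\label{alg:reduce}
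\begin{enumerate}
\item Put $\cQ_0=\cI$ and $r_t=8^{-t}d^2$. Let $T$ be the first index with
$r_T\le d$.
\item For $t=1,\dots,T$, compute $\hK_{\cQ_{t-1}}$ from
$b_t=\lfloor2^{-t}m\rfloor$ fresh observations and diagonalize it on the range
of $\cQ_{t-1}$. Keep the $d+\lfloor r_t\rfloor$ eigenvectors whose eigenvalues
are largest in modulus, or all of them if there are fewer. Let $\cQ_t$ be the
projection onto their span.
\item Compute $\hK_{\cQ_T}$ from $m$ fresh observations. Return its best
approximation $\tK$ of rank at most $d$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:reduce}
If $m\ge Cd^2$, then $\|\tK-\cK\|\le Cd/\sqrt m$ with probability at least
$0.95$.
\end{theorem}

\subsubsection{Random Slicing}

Let $G$ be a standard Gaussian vector in $\HH$ and $\tK^+$ the pseudo-inverse of
$\tK$. The matrix $\tK^+G$ has Frobenius norm of order $\sqrt d$ rather than
$d$, so $\cK(\tK^+G)$ can be estimated accurately from $O(d^2)$ observations.
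Moreover, the eigenvalues of $\cK(\tK^+G)$ are nearly independent standard
normal variables, whatever the kurtoses are. Each $a_j$ therefore has a fair
chance to be an isolated top eigenvector, and we can see from the data when this
happens. Below, $C_0$ is a sufficiently large absolute integer constant.

\begin{algorithm}[ht]
\caption{Random slicing, using $\tK$ and $m$ fresh observations}\label{alg:slice}
\begin{enumerate}
\item For $l=1,\dots,L=C_0d^2$, draw an independent standard Gaussian
$G_l\in\HH$ and compute $F_l=\hK[\tK^+G_l]$. The same $m$ observations serve for
all $l$.
\item If the two largest eigenvalues of $F_l$ differ by at least $\lambda/4$,
record a unit eigenvector for the largest.
\item Return a maximal set of recorded vectors, chosen greedily, whose pairwise
inner products are at most $1/2$ in modulus.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:slice}
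If $m\ge Cd^2$, then with probability at least $0.9$, Algorithms~\ref{alg:reduce}
and~\ref{alg:slice} return exactly $d$ vectors, which can be labeled so that
$\sin\angle(u_j,a_j)\le Cd/\sqrt m$ for every $j$.
\end{theorem}

\subsection{Refinement and the Rate of Convergence}

By \eqref{eq:diag}, once $u_j$ is within a small constant of $\pm a_j$, the
leading eigenvector of $\cK(u_ju_j^\top)$ is \emph{exactly} $a_j$, with a gap of
constant size. The error of $u_j$ therefore does not enter the final rate.

\begin{algorithm}[ht]
\caption{ICA with confidence level $1-\delta$}\label{alg:ica}
\begin{enumerate}
\item Form $\nu=\lceil8\log(1/\delta)\rceil$ disjoint groups of $4m$
observations, where $m=\lfloor n/(4\nu)\rfloor$.
\item In each group, obtain $u_1,\dots,u_d$ from Algorithms~\ref{alg:reduce}
and~\ref{alg:slice}. Compute $\hK[u_ju_j^\top]$ from the last $m$ observations,
and let $\widehat a_j$ be a unit eigenvector whose eigenvalue is largest in
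modulus. The estimate of the group is $[\widehat a_1,\dots,\widehat a_d]$, or
$I$ if the number of vectors $u_j$ is not $d$.
\item Among $\ell_M$-balls that are centered at one of the $\nu$ estimates and
contain more than half of them, find a smallest. Return its center $\widehat A$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:main}
Let $X=AS$ satisfy \eqref{eq:model} with $A$ orthogonal. There are constants
$C_1,C_2$, depending only on $M_1,M_2$, such that if $0<\delta\le1/2$ and
$n\ge C_1d^2\log(1/\delta)$, then the output of Algorithm~\ref{alg:ica} satisfies
\[
\ell_A(\widehat A,A)\le\ell_M(\widehat A,A)\le C_2\sqrt{\frac{d\log(1/\delta)}n}
\]
with probability at least $1-\delta$.
\end{theorem}

As usual, $\delta$ is kept away from one, and a cutoff other than $1/2$ would
change only the constants. The algorithm does not use $M_1$ or $M_2$, and it runs
in polynomial time. Each group needs $O(md^4)$ arithmetic operations,
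$O(\log d)$ eigendecompositions of order at most $d^2$, and $O(d^2)$
eigendecompositions of order $d$. The vote needs $\nu^2$ evaluations of $\ell_M$.

\subsection{Pre-whitening}\label{sec:whiten}

Suppose now that $A$ is merely invertible. Use groups of $9m$ observations, with
$m=\lfloor n/(9\nu)\rfloor$. In each group, compute
$\widehat\Sigma=m^{-1}\sum_iX_iX_i^\top$ from the first $m$. Split the rest into
$4m$ pairs $(X,X')$, and run step~2 of Algorithm~\ref{alg:ica} with
\[
Y'=\widehat\Sigma^{-1/2}\,(XX^\top-X'X'^\top)\,\widehat\Sigma^{-1/2}/\sqrt2
\]
in place of $Y$. Multiply the resulting columns by $\widehat\Sigma^{1/2}$ before
the vote. A group with singular $\widehat\Sigma$ returns $I$.

\begin{theorem}\label{th:whiten}
With this modification, Theorem~\ref{th:main} holds for every invertible $A$,
with constants that also depend on an upper bound for its condition number.
\end{theorem}

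\section{Concluding Remarks}\label{sec:end}

Two properties of the cumulant make the proof short. Its low rank allows us to
carry the large directions of the noise along until they are cheap to remove.
Its values are all diagonal in one basis, which makes iteration and deflation
unnecessary. The price is sample splitting, which is harmless for rates but
wastes a constant factor. We have not studied the limiting distribution of the
estimator, and it would be interesting to know whether the same analysis can be
carried out with every observation used in every step.

\appendix
\section{Proofs}

We first derive the theorems from Lemma~\ref{lem:est}, and then prove the
lemmas. We use the following residual form of the Davis--Kahan bound. Let $u$ be
a unit eigenvector of a symmetric matrix $F$, and suppose that all the other
eigenvalues of $F$, counted with multiplicity, are at distance at least $g>0$
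from a number $\mu$. Expanding a unit vector $a$ in an eigenbasis gives
\begin{equation}\label{eq:gap}
\sin\angle(u,a)\le\|Fa-\mu a\|/g .
\end{equation}

\subsection{Proofs of Results in Section~\ref{sec:ica}}

\begin{proof}[Proof of Theorem~\ref{th:reduce}]
Let $\cE_t=\hK_{\cQ_{t-1}}-\cQ_{t-1}\cK\cQ_{t-1}$ for $1\le t\le T+1$, so that
$\cE_{T+1}$ is the error in step~3. Put
\[
\varepsilon_t=r_t^{-1/2}\|\cE_t\|_\F+\|\cE_t\cV\|,\qquad
\theta_t=\|(\cI-\cQ_t)\cV\| .
\]

\emph{The errors are summable.} For $t\le T$ the rank of $\cQ_{t-1}$ lies
between $d$ and $2r_{t-1}=16r_t$. Also $b_t\ge2^{-t-1}m$, because
$2^T\le2d^{1/3}\le m$. Lemma~\ref{lem:est}(i), applied conditionally on the
earlier batches, gives
\[
\EE\varepsilon_t^2\le C(r_t+d\sqrt{r_t})/b_t\le C\,2^{-t/2}d^2/m .
\]
The rank of $\cQ_T$ lies between $d$ and $2d$, so
$\EE\|\cE_{T+1}\|_\F^2\le Cd^2/m$. By Markov's inequality, with probability at
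least $0.95$,
\begin{equation}\label{eq:sum}
\sum_{t\le T}\varepsilon_t+\|\cE_{T+1}\|_\F\le\frac{Cd}{\sqrt m}\le\frac1{4M_1}.
\end{equation}

\emph{One round loses little signal.} Fix $t\le T$, write $\cQ=\cQ_{t-1}$, and
let $\cR=\cQ-\cQ_t$ project onto the discarded eigenvectors. Since $\cQ\cK\cQ$
has rank at most $d$, the Eckart--Young theorem shows that the squared singular
values of $\hK_\cQ$ beyond the $d$th sum to at most $\|\cE_t\|_\F^2$. We keep
$\lfloor r_t\rfloor$ more than $d$, so
$\|\cR\hK_\cQ\|\le r_t^{-1/2}\|\cE_t\|_\F$. Using $\cK=\cV\cK\cV$ and
$\cR\cQ=\cR$, we obtain
\[
\|(\cR\cV)\,\cK\,(\cV\cQ\cV)\|=\|\cR(\hK_\cQ-\cE_t)\cV\|\le\varepsilon_t .
\]
On the range of $\cV$, the inverse of $\cK$ has norm at most $M_1$, and
$\cV\cQ\cV\succeq(1-\theta_{t-1}^2)\cV$. Hence $\theta_{t-1}\le1/2$ implies
\[
\theta_t\le\theta_{t-1}+\|\cR\cV\|\le\theta_{t-1}+2M_1\varepsilon_t .
\]

As $\theta_0=0$, induction and \eqref{eq:sum} give
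$\theta_t\le2M_1\sum_{s\le t}\varepsilon_s\le1/2$ for all $t\le T$. Therefore
\[
\|\hK_{\cQ_T}-\cK\|\le\|\cE_{T+1}\|_\F+2M_1\theta_T\le Cd/\sqrt m .
\]
Because $\cK$ has rank $d$, passing to $\tK$ at most doubles this error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slice}]
Put $\eta=d/\sqrt m$, which we may take to be a small constant or less. Condition
on a value of $\tK$ with $\|\tK-\cK\|\le C\eta\le1/(2M_1)$. Then $\tK$ has rank
$d$, and $\cJ=\tK^+$ has norm at most $2M_1$. Let $\Pi=\cJ\tK$ be the projection
onto the range of $\tK$.

\emph{The slices are nearly Gaussian diagonal matrices.} Since
$\cK V_k=\kappa_kV_k$,
\[
\cJ\cK V_k-V_k=\big(\cJ-\kappa_k^{-1}(\cI-\Pi)\big)(\cK-\tK)V_k
\]
has Frobenius norm at most $C\eta$. Now
\[
\cK(\cJ G_l)=\sum_k\ip{\cJ\cK V_k}{G_l}V_k=\sum_k(g_{lk}+h_{lk})V_k ,
\]
where the $g_{lk}=\ip{V_k}{G_l}$ are independent standard normal variables, and
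each $h_{lk}$ is centered normal with standard deviation at most $C\eta$. Also
$\|\cJ G_l\|_\F\le2M_1\|\Pi G_l\|_\F$, and $\|\Pi G_l\|_\F^2$ has the $\chi^2_d$
distribution. By a union bound, with probability at least $0.98$ we have
$|h_{lk}|\le C\eta\lambda$ and $\|\cJ G_l\|_\F\le C\sqrt d$ for all $l,k$. Apply
Lemma~\ref{lem:est}(ii) with $\gamma=0.01/C_0$, conditionally on the $G_l$. With
probability at least $0.97$, for all $l$,
\begin{equation}\label{eq:slice}
F_l=\sum_kg_{lk}\,a_ka_k^\top+N_l,\qquad
\|N_l\|\le C\eta\lambda\le\lambda/40 .
\end{equation}

\emph{Every recorded vector is accurate.} Suppose that slice $l$ records $u$,
and let $g_{lk}$ be its largest coefficient. By Weyl's inequality and the gap
test, all eigenvalues of $F_l$ but the largest are at most
$g_{lk}+\lambda/40-\lambda/4\le g_{lk}-\lambda/5$. So \eqref{eq:gap} gives
$\sin\angle(u,a_k)\le5\|N_l\|/\lambda$, which is at most $C\eta$ and at most
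$1/8$.

\emph{Every direction is recorded.} For fixed $l$ and $j$, independence and the
normal tail bounds give
\[
\PP\Big\{g_{lj}\ge\sqrt3\,\lambda,\ \max_{k\ne j}g_{lk}\le\sqrt2\,\lambda\Big\}
\ge c\lambda^{-1}e^{-3\lambda^2/2}\,(1-de^{-\lambda^2})\ge c\lambda^{-1}d^{-3/2},
\]
with $c$ absolute. The probability that some $j$ has no such $l$ is at most
$d\exp(-cC_0\sqrt d/\lambda)$, and this is at most $0.01$ when $C_0$ is large.
Since $\sqrt3-\sqrt2-2/40>1/4$, such a slice passes the gap test under
\eqref{eq:slice}, and it records a vector near $\pm a_j$.

Two recorded vectors have inner product larger than $1/2$ in modulus if and only
if they are near the same $\pm a_j$. Thus step~3 keeps exactly one for each $j$.
The total failure probability is at most $0.05+0.03+0.01<0.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $\nu\le10\log(1/\delta)$, so $m\ge Cd^2$ when $C_1$ is large. Consider
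one group. By Theorem~\ref{th:slice}, with probability at least $0.9$ we have
$\sin\angle(u_j,a_j)\le1/(2M_1)$ for all $j$. Condition on such vectors, and
note that $M_1\ge1$. By \eqref{eq:diag}, $a_j$ is an eigenvector of
$\cK(u_ju_j^\top)$ with eigenvalue $\mu_j=\kappa_j\ip{u_j}{a_j}^2$, and
$|\mu_j|\ge3/(4M_1)$. All other eigenvalues are at most $1/(4M_1)$ in modulus.

Put $N_j=\hK[u_ju_j^\top]-\cK(u_ju_j^\top)$. By Lemma~\ref{lem:est}(ii) with
$\gamma=0.01$, with probability at least $0.98$ we have for all $j$
\[
\|N_j\|\le C\lambda\sqrt{d/m}\le1/(4M_1),\qquad \|N_ja_j\|\le C\sqrt{d/m}.
\]
By Weyl's inequality, all eigenvalues of $\hK[u_ju_j^\top]$ except that of
$\widehat a_j$ are at most $1/(2M_1)$ in modulus. They are thus at distance at
least $1/(4M_1)$ from $\mu_j$, and \eqref{eq:gap} yields
\[
\sin\angle(\widehat a_j,a_j)\le4M_1\|N_ja_j\|\le\rho:=C\sqrt{d/m}.
\]

So each group independently has $\ell_M$-error at most $\rho$ with probability
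at least $0.88>3/4$. By Hoeffding's inequality, more than half of the groups do
so, except with probability $e^{-\nu/8}\le\delta$. On this event, the ball of
radius $2\rho$ about any accurate estimate contains a majority. The selected
ball therefore has radius at most $2\rho$, and it contains an accurate estimate.
Hence $\ell_M(\widehat A,A)\le3\rho\le C_2\sqrt{d\log(1/\delta)/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:whiten}]
For this extension only, we use Theorem~1.1 of \citet{vershynin}, in the
following form. If $B$ is a fixed $d_1\times m$ matrix, and $W$ is an
$m\times d_2$ matrix with independent centered entries whose eighth moments are
at most $M_2$, then $\EE\|BW\|\le C\|B\|(\sqrt{d_1}+\sqrt{d_2})$.

Let $W$ be the $m\times d$ matrix of sources behind $\widehat\Sigma$, and put
$\Gamma=W^\top W/m$. The diagonal part of $\Gamma-I$ has expected Frobenius norm
at most $C\sqrt{d/m}$. The off-diagonal part is four times the average, over all
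$J\subset\{1,\dots,d\}$, of the blocks $W_J^\top W_{J^c}/m$ padded with zeros.
Here $W_J$ consists of the columns indexed by $J$. Applying the cited bound
conditionally on $W_J$, and then with $B=I$, gives
\[
\EE\|W_J^\top W_{J^c}\|\le C\sqrt d\,\EE\|W_J\|\le C\sqrt{dm}.
\]
Thus $\|\Gamma-I\|\le C\sqrt{d/m}$ with probability at least $0.95$. Condition on
such a $W$.

Since $\widehat\Sigma=A\Gamma A^\top$, the matrix $\widehat\Sigma^{-1/2}A$ has
Gram matrix $\Gamma^{-1}$. In its polar decomposition $HO$, with $O$ orthogonal,
we therefore have $\|H-I\|\le C\sqrt{d/m}$ and $\|H\|^2\le\sqrt2$. Moreover,
$Y'=H(Y^{(1)}-Y^{(2)})H/\sqrt2$, where $Y^{(1)},Y^{(2)}$ are independent copies
of $Y$ for the mixing matrix $O$.

It follows that $Y'$ satisfies Lemma~\ref{lem:Y}(b). It satisfies (c) because
$\|Y'\|\le\max(\|S\|^2,\|S'\|^2)$. It satisfies (a) up to an operator of norm
$C\sqrt{d/m}$, because $B\mapsto HBH$ is that close to $\cI$. In
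Lemma~\ref{lem:est}(i), this operator changes $\|\cE\|_\F$ by at most
$C\sqrt{pd/m}$ and $\|\cE\cV\|$ by at most $C\sqrt{d/m}$. In part (ii), it
changes $N$ by at most $C\|B\|_\F\sqrt{d/m}$ in Frobenius norm. As $p\ge d$ and
$b\le m$, Lemma~\ref{lem:est} remains valid.

With probability at least $0.88-0.05>3/4$, a group therefore estimates every
column $o_j$ of $O$, and hence every $Ho_j$, up to a sine error of
$C\sqrt{d/m}$. Finally, $\widehat\Sigma^{1/2}Ho_j=a_j$, and multiplication by
$\widehat\Sigma^{1/2}$ enlarges sines by at most its condition number, which is
at most $C$ times that of $A$. The vote is analyzed as before.
\end{proof}

\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
By rotation we may take $A=I$. Then
\[
\ip YB=\sum_kD_k,\qquad D_k=B_{kk}(S_k^2-1)+2S_k\sum_{j<k}B_{jk}S_j .
\]
The variables $S_k^2-1$ and $S_jS_k$, $j<k$, are centered and uncorrelated.
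Hence $\EE\ip YB^2=2\|B\|_\F^2+\sum_k\kappa_kB_{kk}^2$, which is (a).

The inequality of \citet{burkholder}, followed by the triangle inequality in
$L^2$, gives $\|\sum_kZ_k\|_{L^4}^2\le C\sum_k\|Z_k\|_{L^4}^2$ for any martingale
differences $Z_k$. Applied to the inner sum in $D_k$, it gives
$\|D_k\|_{L^4}^2\le C\sum_{j\le k}B_{jk}^2$. Applied to the $D_k$, it then gives
(b).

For (c), note that $\|Y\|\le\max(1,\|X\|^2)$ and $\|X\|^2-d=\ip YI$. Now use (b)
with $B=I$ and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Put $Z=w\xi\zeta^\top$, $W=Z-\EE Z$, and let $\overline W$ be the average of the
copies $W_1,\dots,W_b$. For unit vectors $x,y$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\EE(x^\top Wy)^2\le\Lambda,\qquad
|x^\top(\EE Z-\EE\,\xi\zeta^\top)y|\le\sqrt{\Lambda\,\PP\{w=0\}} .
\end{equation}
So the bias $N-\overline W$ has squared operator norm at most $Cp/b$, and it has
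rank at most $q$. Since $\EE\|\overline W\|_\F^2\le\Lambda pq/b$, the first claim
follows.

Next, $\|\EE\,\overline W^\top\overline W\|\le\Lambda p/b$ by \eqref{eq:holder}.
With $D=\overline W^\top\overline W-\EE\,\overline W^\top\overline W$, we get
$\|N\|^2\le Cp/b+2\|D\|_\F$. In the expansion
\[
b^2D=\sum_i(W_i^\top W_i-\EE W^\top W)+\sum_{i<k}(W_i^\top W_k+W_k^\top W_i),
\]
distinct summands are orthogonal in $L^2$. Therefore
\[
b^4\,\EE\|D\|_\F^2\le b\,\EE\|W\|_\F^4+2b^2\,\EE\|W_1^\top W_2\|_\F^2 .
\]
By \eqref{eq:cond}, $\EE\|W\|_\F^4\le16\,\EE\|Z\|_\F^4\le Cbpq^2$. Conditioning
on $W_2$ and using \eqref{eq:holder},
\[
\EE\|W_1^\top W_2\|_\F^2\le\Lambda q\,\EE\|W_2\|_\F^2\le\Lambda^2pq^2 .
\]
Hence $\EE\|D\|_\F^2\le Cpq^2/b^2$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
By Lemma~\ref{lem:Y}(b), the image of $Y$ under any linear contraction of $\HH$
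satisfies the fourth moment hypothesis of Lemma~\ref{lem:avg}. This covers
$\cQ Y$, $\cV\cQ Y$ and $Ya$. If such an image $\xi$ lies in a space of dimension
$p$, then $\EE\|\xi\|^4\le Cp^2$ by the Cauchy--Schwarz inequality.

(i) Regard $\xi=\cQ Y$ as a vector in $\RR^p$, and let
$w=\one\{\|\xi\|^4\le bp\}$. Then $\PP\{w=0\}\le Cp/b$ and
$\EE\,w\|\xi\|^4\|\zeta\|^4\le bp\,\EE\|\zeta\|^4$. So \eqref{eq:cond} holds both
for $\zeta=\xi$, where $q=p$, and for $\zeta=\cV\xi$, where $q=d$. By
Lemma~\ref{lem:Y}(a), the matrix $N$ of Lemma~\ref{lem:avg} represents $\cE$ in
the first case and $\cE\cV$ in the second. Thus $\EE\|\cE\|_\F^2\le Cp^2/b$ and
$\EE\|\cE\cV\|^2\le C(p+d\sqrt p)/b$. It remains to note that $p\le d\sqrt p$.

(ii) By homogeneity, assume that $\|B\|_\F=1$. Put $\zeta=\ip YB$, and let $w$ be
the indicator in the definition of $\hK[B]$. Lemma~\ref{lem:Y} gives
$\EE\zeta Y=2B+\cK(B)$ and $\PP\{w=0\}\le C\tau^{-4}=Cd/m$.

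Take $\xi=Ya$, $p=d$, $q=1$ and $b=m$ in Lemma~\ref{lem:avg}. This is allowed
because $\EE\,w\zeta^4\|Ya\|^4\le C\tau^4d^2=Cmd$. By Markov's inequality,
\[
\PP\{\|Na\|^2>(C+s)d/m\}\le C/(s^2d)\qquad(s>0),
\]
which gives the second bound.

For the first bound, put $Z=w\zeta Y$. As in \eqref{eq:holder},
$\|\EE Z-\EE\zeta Y\|_\F\le C\sqrt{d/m}$. The matrix Bernstein inequality
\citep[Theorem~1.4]{tropp} shows that if a random symmetric $d\times d$ matrix
satisfies $\|Z\|\le\beta$ and $\|\EE Z^2\|\le v$, then the average $\overline Z$
of $m$ independent copies obeys
\[
\PP\big\{\|\overline Z-\EE Z\|>2\sqrt{vs/m}+2\beta s/m\big\}\le2de^{-s}
\qquad(s>0).
\]
Here we may take $v=Cd$, since $\EE\zeta^2\|Yx\|^2\le Cd$ for unit vectors $x$.
We may also take
\[
\beta=\tau(d+\tau\sqrt d)=\sqrt{md}\,(\tau^{-1}+d^{-1/2})\le2d^{-1/4}\sqrt{md},
\]
since $m\ge d^2$. With $s=\log(2d^3/\gamma)\le C\lambda^2$, both terms are at
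most $C\lambda\sqrt{d/m}$, and the failure probability is $\gamma/d^2$.
\end{proof}

\end{document}
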